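# Optimal self-tuning of a noisy Hopf oscillator: a sharp limit on amplification

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how much feedback can improve the response of a noisy Hopf oscillator to a periodic force. The control parameters may depend in any way on the history of the oscillation amplitude. For every forcing amplitude $F$, noise strength $D$, detuning and nonlinearity, the phase-locked response is at most $3FP/4D$, where $P$ is the mean-square amplitude. This is $3/2$ times the fluctuation–dissipation value, and the factor $3/2$ is sharp. For weak signals, $s=F\sqrt P/D\to0$, the best possible factor is $3/2-(11\pi^2/96+o(1))/\ln^2 s$. An explicit feedback with one variable achieves this law, and its response has an arbitrarily high peak as a function of the noise strength. We also show that amplitude feedback cannot produce delta peaks in the spontaneous spectrum.

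P.A.C.S. numbers: 05.40.-a, 02.50.Ey, 05.10.Gg, 05.45.-a, 87.10.+e

## 1. Introduction

An oscillator near a Hopf bifurcation is a sensitive detector, and feedback can hold it there. Noise limits this sensitivity, because it makes the phase diffuse and the phase-locked response then averages out. Can a well-chosen feedback overcome this limitation, and by how much?

Balakrishnan [1] studied a noisy Hopf oscillator whose control parameter is driven by its own motion. That treatment assumes weak noise, exact resonance and slow driving, and it eliminates the feedback by a single-mode approximation. It reports a response that is non-monotonic in the noise, stronger amplification of weaker signals, and delta peaks in the unforced spectrum.

Here we keep the feedback dynamics in full and optimize over all feedback laws that sense the amplitude. We obtain:

* a sharp bound on the response, valid at every signal strength, noise level and feedback speed (Theorem 1);
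* the optimal gain for weak signals, with its leading correction, and a feedback that achieves it (Theorem 2).

The first two effects reported in [1] thereby receive rigorous counterparts. The third is shown not to occur for amplitude feedback.

Section 2 reviews the biological motivation and earlier results, and defines the model. Section 3 proves the general bound. Section 4 treats weak signals and discusses the noise dependence, the distance from the bifurcation, the spectrum, and feedback through the displacement. Two longer calculations are given in the Appendices.

## 2. Self-tuned oscillators and their gain

### A. Sound detection by the ear

The hair cells of the inner ear amplify weak sounds, compress strong ones and can oscillate spontaneously. These properties led to their description as Hopf oscillators [2]. Camalet *et al.* [3] proposed that feedback from the motion keeps each cell near its bifurcation. Moreau, Sontag and Arcak [4] proved convergence of such tuning laws without noise. Feedback from the root-mean-square displacement has recently been used in a model of the whole cochlea [5].

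The noisy oscillator with a *fixed* control parameter is well understood [6,7]. At resonance, and without amplitude dependence of the frequency, its linear gain obeys a fluctuation–dissipation relation (eqn.(13) of [7]). The gain can be raised indefinitely by increasing the spontaneous oscillation. Feedback laws should therefore be compared at equal mean-square amplitude.

The closest general results are the fluctuation–response inequalities [8,9], which bound the linear gain by the spontaneous spectrum at the driving frequency. They give no bound in terms of the mean-square amplitude alone. Rare, long episodes of large amplitude can make the spectral peak arbitrarily high while the mean square stays fixed. To our knowledge, the best gain attainable by self-tuning has not been determined before, even in linear response.

### B. Generic Hopf oscillator with feedback

We consider

$$
dz=a(C,|z|)\,z\,dt+Fe^{i\Omega t}dt+\sqrt{2D}\,dW,\qquad \frac{dC}{dt}=\Gamma(C,|z|). \tag{1}
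$$

Here $W=W_1+iW_2$, where $W_1,W_2$ are independent standard Brownian motions. The control variable $C$ may have any finite number of components. The complex function $a$ and the feedback $\Gamma$ are locally Lipschitz. The Hopf normal form is the case $a=A(C)-B(C)|z|^2$, and $D$ corresponds to $Q\epsilon/2$ in [1].

The initial state may be random, but it is independent of $W$ and has $z(0)\ne0$. We call the system *admissible* if its solution does not explode. By Girsanov's theorem, $z$ then never reaches the origin. No stationarity is assumed.

The response and the mean power are

$$
M=\limsup_{T\to\infty}\Big|\frac1T\int_0^T e^{-i\Omega t}\,\mathbb E z\,dt\Big|,\qquad
P=\limsup_{T\to\infty}\frac1T\int_0^T\mathbb E|z|^2dt , \tag{2}
$$

and we assume $P<\infty$. The gain is $M/F$. Its square is the spectral power amplification of [1].

For reference, let $C$ be fixed and $\operatorname{Im}a=\Omega$, and write $r=|z|$. In the rotating frame the stationary density has the Gibbs form $\exp\{[F\operatorname{Re}z-V(r)]/D\}$, with $V'=-r\operatorname{Re}a$ [7]. Hence

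$$
M=\mathbb E\Big[r\,\frac{I_1(Fr/D)}{I_0(Fr/D)}\Big]\le\frac{FP}{2D}, \tag{3}
$$

and the ratio of the two sides tends to $1$ as $F\to0$.

We measure all feedback laws against this value by defining

$$
G(s)=\sup\Big\{\frac{2DM}{FP_0}:\ \text{admissible systems with }P\le P_0\Big\},\qquad s=\frac{F\sqrt{P_0}}{D}. \tag{4}
$$

Rescaling shows that $G$ depends only on $s$.

## 3. Arbitrary feedback in a fluctuating environment

We measure $z$ in units of $4D/F$ and time in units of $16D/F^2$. Then $D=1$, $F=4$ and $P_0=s^2/16$. With $z=re^{i(\Omega t+\theta)}$, Itô's formula gives

$$
\begin{aligned}
dr&=\Big(r\operatorname{Re}a+\frac1r\Big)dt+dY,\qquad dY=4\cos\theta\,dt+\sqrt2\,d\xi,\\
d\theta&=\Big(\nu-\frac4r\sin\theta\Big)dt+\frac{\sqrt2}{r}\,d\zeta,\qquad \nu=\operatorname{Im}a-\Omega ,
\end{aligned} \tag{5}
$$

where $\xi$ and $\zeta$ are independent Brownian motions.

The equations for $r$ and $C$ are solved pathwise by the initial state and $Y$. Thus everything the feedback learns about the phase passes through $Y$. Let $\hat{\mathbb E}$ denote expectation conditional on the initial state and on $Y$ up to the present time, and put

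$$m_n=\hat{\mathbb E}\,e^{in\theta}.$$

We use the filtering theorem of Fujisaki, Kallianpur and Kunita [10] in the following form. Let $dY=\phi\,dt+\sqrt2\,d\xi$ with $\phi$ bounded. Let $X$ be a bounded semimartingale with bounded drift $f$, whose martingale part is orthogonal to $\xi$. Then

$$
d\,\hat{\mathbb E}X=\hat{\mathbb E}f\,dt+2^{-1/2}\,\widehat{\rm Cov}(X,\phi)\,dI ,
$$

where $dI=(dY-\hat{\mathbb E}\phi\,dt)/\sqrt2$ defines a Brownian motion.

We apply this to $e^{in\theta}$, stopped when $1/r$ or $|\nu|$ first exceeds a large constant. These stopping times are determined by the observations and increase to infinity. We obtain

$$
dm_n=\Big[\Big(in\nu-\frac{n^2}{r^2}\Big)m_n+\frac{2n}{r}(m_{n-1}-m_{n+1})\Big]dt
+\sqrt2\,\big(m_{n-1}+m_{n+1}-2m_n\operatorname{Re}m_1\big)\,dI. \tag{6}
$$

Write $u=|m_1|$ and $q=|m_2|$. For a $C^2$ function $h(m_1,m_2)$, let $\mathcal Lh$ denote its Itô drift under (6). As in ergodic control [11], it suffices to find a bounded $h\ge0$ and constants $\lambda,c\ge0$ such that

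$$
\mathcal Lh+ru\le\lambda r^2+c \tag{7}
$$

for all $r>0$, all $\nu$ and all distributions of $\theta$. Indeed, Itô's formula, localization and monotone convergence then give

$$
\mathbb E\int_0^T ru\,dt\le\sup h+\lambda\,\mathbb E\int_0^T r^2dt+cT .
$$

Since $|\mathbb Ez|=|\mathbb E(rm_1)|\le\mathbb E(ru)$, it follows that

$$
M\le\lambda P+c. \tag{8}
$$

Our $h$ will depend only on $u$ and $q$, so $\nu$ drops out. The hierarchy (6) does not close, and we handle it by estimates rather than truncation.

### The second harmonic

**Lemma 1.** $\ \mathcal Lq^6\le18q^4\,(4-q^2/r^2)$.

*Proof.* We may assume $q>0$. Put $\chi=2\theta-\arg m_2$ and $j=q/r$. Equation (6) gives

$$
\mathcal Lq^6=6q^4\Big[-4j^2+8j\,\hat{\mathbb E}(\sin\theta\sin\chi)+20\,\widehat{\rm Cov}(\cos\chi,\cos\theta)^2+4\,\widehat{\rm Cov}(\sin\chi,\cos\theta)^2\Big].
$$

Let

$$
a_1=\hat{\mathbb E}\sin^2\theta,\quad b_1=\widehat{\rm Var}\cos\theta,\quad a_2=\hat{\mathbb E}\sin^2\chi,\quad b_2=\widehat{\rm Var}\cos\chi .
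$$

Then $a_1,b_1\le(1+q)/2$, $a_1+b_1\le1$ and $a_2+b_2=1-q^2$. Use the Cauchy–Schwarz inequality and $8j\sqrt{a_1a_2}\le j^2+16a_1a_2$. The square bracket is at most

$$
-3j^2+a_2(16a_1+4b_1)+20b_1b_2\le-3j^2+10(1+q)(1-q^2)\le-3j^2+12 ,
$$

because $(1+q)(1-q^2)\le32/27$. ∎

### The first harmonic

For $u>0$ write $m_1=ue^{i\psi}$, and define

$$
k=\frac ur,\qquad w=m_2e^{-2i\psi},\qquad N=|1-w|,\qquad Z=|1+w-2u^2|^2 .
$$

We have

$$
|w|=q,\qquad |N-1|\le q,\qquad 1+\operatorname{Re}w=2\hat{\mathbb E}\cos^2(\theta-\psi)\ge2u^2. \tag{9}
$$

Let $H'(u)=u^3[1+\varepsilon(\ln u)]$, where $1+\varepsilon>0$ and $3(1+\varepsilon)+\varepsilon'\ge0$. In this section we need only $\varepsilon=0$; the general case is used in Appendix A. Set

$$
\alpha=\operatorname{Re}[(1-w)e^{i\psi}],\qquad \beta=\operatorname{Re}[(1+w-2u^2)e^{i\psi}].
$$

In (6), the radial drift of $m_1$ is $-u/r^2+2\alpha/r$. The radial noise coefficient is $\sqrt2\,\beta$, and the square of the tangential one is $2(N^2-\alpha^2)$. Therefore

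$$
\mathcal LH=u^2\Big\{(1+\varepsilon)\big(-k^2+2k\alpha+N^2-\alpha^2\big)+\big[3(1+\varepsilon)+\varepsilon'\big]\beta^2\Big\}.
$$

Now $\beta^2\le Z$. Maximizing over $|\alpha|\le N$ gives $2k\alpha+N^2-\alpha^2\le2kN+(N-k)_+^2$. Thus

$$
\mathcal LH\le u^2\big[(1+\varepsilon)\Psi+\varepsilon'Z\big],\qquad \Psi=-k^2+2kN+(N-k)_+^2+3Z. \tag{10}
$$

Put $\sigma=k-3$. Using $N^2+|1+w|^2=2+2q^2$, we find

$$
\Psi=(3-k)(1+k)+2\sigma(N-1)-3(N-1)^2+6q^2-12u^2(1+\operatorname{Re}w-u^2)+(N-k)_+^2. \tag{11}
$$

The value $k=3$ is singled out by the identity

$$
(3-k)(1+k)+\frac{36\sigma}{k^2}=-\sigma^2\Big(1+\frac4k+\frac{12}{k^2}\Big). \tag{12}
$$

**Lemma 2.** *There is an absolute constant $c_0>0$ such that*

$$
\Delta:=\Psi+\frac{36\sigma}{k^2}+\frac{q^4}{u^2}\Big(4-\frac{q^2}{r^2}\Big)\le-c_0\,\mathcal D,\qquad
\mathcal D:=\sigma^2(1+k^{-2})+u^2+q^2. \tag{13}
$$

*Proof.* We first show that

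$$
(N-1)^2+12u^2(1+\operatorname{Re}w-u^2)\ge4u^2. \tag{14}
$$

If $\operatorname{Re}w\ge0$, then (9) gives $1+\operatorname{Re}w-u^2\ge1/2$, which suffices. If $\operatorname{Re}w=-p<0$, then $N-1\ge p$ and $1\ge p+2u^2$. The left side of (14) minus the right side is then at least

$$
p^2+8u^2(p+2u^2)-12u^2p-12u^4=(p-2u^2)^2\ge0 .
$$

Next, $2\sigma(N-1)-2(N-1)^2\le\sigma^2/2$. Since $N\le2$ and $k>0$, we also have $(N-k)_+^2\le4\sigma^2/9$. Combining these bounds with (11), (12) and (14) gives

$$
u^2\Delta\le-u^2\sigma^2\Big(\frac1{18}+\frac{12}{k^2}\Big)+6u^2q^2-4u^4+4q^4-\frac{q^6}{r^2}.
$$

Observe that $u^2\sigma^2/k^2=(u-3r)^2$. Because $q\le1$,

$$
\frac{q^6}{r^2}+11(u-3r)^2\ \ge\ q^2\Big[9q^2-\frac{81}4r^2+11(u-3r)^2\Big]\ \ge\ 9q^4-\frac{99}{35}u^2q^2 .
$$

The first step uses $(q^2/r-9r/2)^2\ge0$, and the second minimizes over $r$. Hence

$$
u^2\Delta\le-u^2\sigma^2\Big(\frac1{18}+\frac1{k^2}\Big)-\Big(4u^4-\frac{309}{35}u^2q^2+5q^4\Big).
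$$

Since $(309/35)^2<80$, the last bracket is a positive definite quadratic form in $(u^2,q^2)$. It therefore dominates a positive multiple of $u^4+u^2q^2$. ∎

### The bound

Take

$$
h=\frac1{36}\Big(\frac{u^4}4+\frac{q^6}{18}\Big).
$$

By (10) and the two lemmas,

$$36(\mathcal Lh+ru-3r^2)\le u^2\Delta\le0 .$$

By continuity, the left side is also non-positive at $u=0$. Equation (8) gives $M\le3P$. Restoring units, we have proved our first result.

**Theorem 1.** *For all $F,D>0$ and all $\Omega$, every admissible system satisfies*

$$
M\le\frac32\cdot\frac{FP}{2D}. \tag{15}
$$

The proof uses only that $r$ and $\nu$ are determined by the initial data and $Y$. It therefore also covers well-posed feedback with delays or explicit time dependence. Noise in the feedback is covered too, if it is independent of $W$, by including its path in the initial data.

## 4. Weak-signal limit

### The optimal gain

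The function $G$ is non-increasing. To see this, take a system of power at most $P_0'>P_0$. Use it with probability just below $P_0/P_0'$, and otherwise use a very strongly damped oscillator. The choice can be stored in a constant component of $C$. The mixture has power at most $P_0$, and loses arbitrarily little in the ratio (4).

For strong signals, $M\le\sqrt P$. A fixed limit cycle of increasing stiffness gives the lower bound in

$$
\frac{2I_1(s)}{sI_0(s)}\le G(s)\le\frac2s ,
$$

by (3). Thus $G(s)\sim2/s$ as $s\to\infty$, and feedback brings no advantage at leading order.

For weak signals, (13) indicates how to approach equality in (15). The amplitude should be one third of the conditional phase coherence $u$, and $u$ should remain small. We implement this with one control variable.

We again use units with $D=1$ and $F=4$. For small $s$, define

$$
L=\ln\frac1s,\quad v_0=s,\quad v_1=L^{-3},\quad \Lambda=\ln\frac{v_1}{v_0},\quad \ell_0=\Lambda^{1/4},\quad \kappa=\frac{\pi}{\Lambda+2\ell_0}.
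$$

For $v_0\le v\le v_1$, put $\ell=\ln(v/v_0)$ and

$$
\varphi(\ell)=\sin^2[\kappa(\ell+\ell_0)],\qquad k(\ell)=1+\sqrt{4-\varphi'/\varphi},\qquad R(v)=\frac v{k(\ell)}. \tag{16}
$$

Uniformly on this interval, $k=3+o(1)$ and $R'=1/3+o(1)$. Extend $R$ smoothly to the real line, with $0\le R'\le1/2$, so that it is constant for $v\le0.9v_0$ and for $v\ge1.1v_1$. Then $R\ge v_0/4$.

The relation $g(v-R(v))=R(v)$ defines a smooth, bounded, non-decreasing function $g$, which is bounded away from zero. Our feedback is

$$
a(C,r)=i\Omega+l\,[g(C)^2-r^2],\qquad
\Gamma(C,r)=-\frac{C}{g(C)^2}-l\,[g(C)^2-r^2]\,r. \tag{17}
$$

This is the usual cubic normal form, with a limit cycle of radius $g(C)$.

Appendix B shows that the stationary states of (17) satisfy, on letting $l\to\infty$ at fixed small $s$,

$$
P\asymp L^{5/2}s^2,\qquad \frac MP\ge3-\frac{11\pi^2/48+o(1)}{L^2}. \tag{18}
$$

In particular $P>s^2/16$, so the monotonicity of $G$ turns (18) into a lower bound on $G(s)$. Appendix A proves the matching upper bound for all admissible systems. Together they give our second result.

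**Theorem 2.** *The optimal gain factor $G(s)$ is non-increasing, is strictly smaller than $3/2$, and satisfies*

$$
G(s)=\frac32-\frac{11\pi^2/96+o(1)}{\ln^2s}\qquad(s\to0). \tag{19}
$$

*The one-variable systems (17), with $l$ sufficiently large, achieve this asymptotic law. In particular, the constant in Theorem 1 cannot be lowered.*

If $l_*$ is the cubic coefficient in physical units, then $l=256\,l_*P_0^2/(s^4D)$. Large $l$ is therefore the weak-noise limit, for any prescribed $l_*$. One may let $P_0\to0$ together with $D/P_0^2\to0$, in which case the operating point also approaches the bifurcation.

The mechanism is a use of information. A favourable phase pushes the amplitude outwards, and the feedback responds by enlarging the limit cycle. This slows the phase diffusion and gives the favourable phase more weight in the response. The amplitude then wanders over many scales, with a density close to $r^{-3}\sin^2[\kappa(\ln(3r/v_0)+\ell_0)]$.

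Weaker signals leave room for more scales, which explains the slow convergence in (19). Corrections of the form $\pi^2/\ln^2$ arise for the same mathematical reason in fronts with a cutoff [12].

### Dependence on the noise strength

Consider first a fixed oscillator with $a=i\Omega+\mu-lr^2$. Without forcing, $\mathcal I=r^2/D$ has density proportional to $\exp(\mu\mathcal I/2-lD\mathcal I^2/4)$. The linear gain $\mathbb E\mathcal I/2$ therefore decreases strictly with $D$.

Now keep the feedback (17) and $F=4$ fixed, and vary $D$. In the limit $l\to\infty$, Appendix B gives $P=O(s^2)$ at $D=1/2$, and $P\le\max R^2$ for every $D$. Theorem 1 then gives $M=O(s^2)$ both at $D=1/2$ and at $D=s^{-2}$. At $D=1$, however, $M\asymp L^{5/2}s^2$ by (18). Taking $s$ small and then $l$ large proves the following.

**Corollary 1.** *For every $K>0$ there are a self-tuned normal form at exact resonance, a forcing amplitude, and noise strengths $D_1<D_0<D_2$ such that*

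$$M(D_0)>K\max\{M(D_1),M(D_2)\}.$$

Feedback can thus produce the non-monotonic response proposed in [1]. Theorem 1 shows what it costs: every such peak lies below $3FP/4D$.

### Distance from the bifurcation

Let $a=A(C)-B(C)r^2$ with $\operatorname{Re}B\ge l>0$. Consider a state that is stationary in the rotating frame, with $M>0$ and $Q^2=\mathbb Er^4<\infty$. Let

$$\delta^2=\mathbb E(\operatorname{Re}A)_+^2$$

measure the distance from the bifurcation on the oscillatory side.

Itô's formula for $r^2$ gives $lQ^2\le\delta Q+2D+FM$. By Theorem 1, $Q\ge P\ge4DM/3F$. Hence

$$
\delta\ge\frac{4lD}{3}\,\frac MF-\frac{3F}{2M}-\frac{3F^2}{4D}. \tag{20}
$$

A large gain therefore requires excursions beyond the bifurcation, whatever the feedback. For a weak signal, exact tuning ($\delta=0$) limits the gain to $\sqrt{9/(8lD)}$.

### Spontaneous spectrum

Let $F=0$ and let the process be stationary. Normalize its spectral density by $\mathbb E[z(t+\tau)\bar z(t)]=\int e^{i\omega\tau}S(\omega)\,d\omega/2\pi$.

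The amplitude and the control variable are now independent of the tangential noise. Conditional on their histories, the phase increment between $t$ and $t'$ is Gaussian with variance $2|\Theta_t-\Theta_{t'}|$, where $\Theta_t=D\int_0^tr^{-2}dt'$. Consequently

$$
\mathbb E\Big|\int_0^Tze^{-i\omega t}dt\Big|^2\le\mathbb E\int_0^T\!\!\int_0^Tr_tr_{t'}\,e^{-|\Theta_t-\Theta_{t'}|}\,dt\,dt'\le\frac{2T}{D}\,\mathbb Er^4. \tag{21}
$$

The last step uses

$$
2r_tr_{t'}\le \frac{r_t^4}{r_{t'}^2}+\frac{r_{t'}^4}{r_t^2},\qquad \int_0^T e^{-|\Theta_t-\Theta_{t'}|}\,\frac{dt'}{r_{t'}^{2}}\le\frac2D .
$$

After division by $T$, the left side of (21) is a Fejér mean of the spectral measure. If $\mathbb Er^4<\infty$, this measure therefore has a bounded density.

If only $P$ is finite, apply the argument to $z\,\mathbf 1_{\{r\le n\}}$. These processes converge to $z$ in mean square, so their spectral measures converge on every Borel set. Absolute continuity passes to the limit.

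**Proposition 1.** *Every unforced stationary admissible system has an absolutely continuous spectrum, and $S(\omega)\le2\,\mathbb Er^4/D$ almost everywhere.*

The right side is the height of the familiar phase-diffusion Lorentzian for a cycle of rigid radius. The delta peaks of [1] come from an explicitly time-periodic coefficient, introduced when the feedback is eliminated. They are absent from the autonomous system (1).

### Feedback through the displacement

In [1] the feedback is $dC/dt=\Gamma(C,x)$ with $x=\operatorname{Re}z$. Our results extend to this form when the carrier oscillation is fast, which is the regime in which the normal form is used.

Let $a=i\Omega+a_0(C,r)$, and let $\Omega\to\infty$ with $a_0$ and $\Gamma$ fixed. Put $y=ze^{-i\Omega t}$ and $\vartheta=\Omega t \bmod 2\pi$. Consider stationary laws of $(y,C,\vartheta)$ that are tight and make $|y|^2$ uniformly integrable. Assume that the averaged feedback

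$$
\bar\Gamma(C,r)=\frac1{2\pi}\int_0^{2\pi}\Gamma(C,r\cos\vartheta)\,d\vartheta
$$

is admissible.

Test stationarity with a smooth compactly supported $f(y,C,\vartheta)$ and divide by $\Omega$. In every limit law, $\mathbb E\,\partial_\vartheta f=0$. Hence $\vartheta$ is uniform and independent of $(y,C)$. Testing with $f(y,C)$ then shows that the limit law annihilates the generator of the averaged system.

Echeverría's theorem [13] states that a probability law which annihilates the generator of a well-posed, non-explosive diffusion on smooth compactly supported functions is stationary. Theorem 1 therefore applies to the limit, and

$$
\limsup_{\Omega\to\infty}\Big(M-\frac{3FP}{4D}\Big)\le0. \tag{22}
$$

The constant remains sharp. In the feedback $\Gamma$ of (17), replace $r$ by $\pi|x|/2$ and $r^3$ by $3\pi|x|^3/4$. Its average is again (17), and the moment bounds at the start of Appendix B hold uniformly in $\Omega$.

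## 5. Conclusion

At a given mean power, amplitude feedback can raise the response of a noisy Hopf oscillator above the fluctuation–dissipation value, by a factor approaching $3/2$ and by no more. The bound holds for arbitrary forcing, detuning, nonlinearity and feedback speed. The optimal gain increases as the signal weakens and approaches its limit according to (19). One control variable suffices to achieve this law.

For hair cells described by (1), a measured value of $2DM/FP$ above $3/2$ would exclude every amplitude-based tuning mechanism at once. So would a spontaneous spectral peak higher than $2\,\mathbb Er^4/D$.

We have not determined $G(s)$ at intermediate $s$. Feedback that resolves the phase of individual cycles lies outside our bounds, except in the limit (22). The results concern the phase-locked amplitude and do not assert any improvement of the signal-to-noise ratio.

## Appendix A: Upper bound for weak signals

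Fix $\gamma\in(0,1)$ and let $L=\ln(1/s)\to\infty$. Constants $K$ may depend on $\gamma$ and may change from line to line. In this Appendix $\ell=\ln u$, and

$$
\kappa=\frac{\pi}{(1+3\gamma)L},\qquad \eta=(1-\gamma)\frac{11\kappa^2}{48}.
$$

On $-(1+\gamma)L\le\ell\le0$, define

$$
\varepsilon_0(\ell)=\frac{11\kappa}{12}\cot\big[\kappa(\ell+(1+2\gamma)L)\big].
$$

It satisfies

$$
\varepsilon_0'+\frac{12}{11}\varepsilon_0^2+4\eta=-\frac{11}{12}\gamma\kappa^2. \tag{A-1}
$$

Extend $\varepsilon_0$ to a smooth non-increasing function that is constant near $-\infty$, keeping $\varepsilon_0=O(L^{-1})$ and $\varepsilon_0'=O(L^{-2})$.

Choose a smooth function $\rho$ that vanishes for $\ell\le-2\ln L-1$, has $0\le\rho'\le1$, and has $\rho'=1$ on $[-2\ln L,0]$. Put

$$\varepsilon=\varepsilon_0-L^{-3/2}\rho .$$

Then $\varepsilon=O(L^{-1})$, $\varepsilon'\le0$ and $\varepsilon-\varepsilon_0=o(L^{-1})$. The conditions for (10) hold when $L$ is large.

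Take $h=(H+q^6/18)/36$ with $H(0)=0$. By (10) and Lemma 1,

$$
36\big[\mathcal Lh+ru-(3-\eta)r^2\big]\le u^2J,\qquad J=\Delta+\varepsilon\Psi+\varepsilon'Z+\frac{36\eta}{k^2}. \tag{A-2}
$$

Equations (9) and (11) give $\Psi=-4\sigma+O(\mathcal D)$ uniformly. Also $k^{-2}\le K(1+\mathcal D)$. By Lemma 2, for large $L$,

$$
J\le-\tfrac12c_0\mathcal D+KL^{-2}+\varepsilon'Z. \tag{A-3}
$$

Thus $J\le KL^{-2}$ everywhere, and $J\le0$ unless $\mathcal D=O(L^{-2})$. In that remaining region, $\sigma$, $u$ and $q$ are $O(L^{-1})$, and $Z=1+O(L^{-1})$. We consider two ranges of $u$ within it.

*Range $u\ge L^{-2}$.* Here $\varepsilon'\le-L^{-3/2}$, so (A-3) gives $J<0$.

*Range $s^{1+\gamma}\le u\le L^{-2}$.* Here $(N-k)_+=0$, and (11)–(13) give

$$
\Delta\le-\frac{11}3\sigma^2+O(L^{-3})+\frac{Kq}L+\frac{4q^4}{u^2}-\frac{k^2q^6}{u^4}.
$$

We have $4q^4/u^2-4q^6/u^4\le u^2\le L^{-4}$, and $k^2\ge5$. The terms containing $q$ are therefore at most

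$$
L^{-4}+\max_{q\ge0}\big(Kq/L-L^8q^6\big)=O(L^{-14/5}).
$$

It follows that

$$
J\le-\frac{11}3\sigma^2-4\sigma\varepsilon_0+\varepsilon_0'+4\eta+o(L^{-2})
\le\frac{12}{11}\varepsilon_0^2+\varepsilon_0'+4\eta+o(L^{-2}).
$$

This is negative for large $L$, by (A-1).

We have shown that $J\le0$ whenever $u\ge s^{1+\gamma}$. For smaller $u$, we have $u^2J\le Ks^{2+2\gamma}$. The case $u=0$ follows by continuity. Equation (8) yields

$$
M\le(3-\eta)P+Ks^{2+2\gamma}.
$$

With $P\le s^2/16$, this gives $G(s)\le3/2-\eta/2+Ks^{2\gamma}$. Letting $s\to0$ and then $\gamma\to0$ proves the upper bound in (19).

## Appendix B: Noise averages for the feedback (17)

### 1. The limit $l\to\infty$

Fix $s$ and $F=4$, and allow any $D>0$. Let $g_-$ and $g_+$ be the minimum and maximum of $g$.

The cubic damping bounds all moments of $r$ at long times. For fixed $l$ we have $dC/dt=-C/g^2+O(1+r^3)$, which bounds $\mathbb E|C|$. Hence a stationary law exists in the rotating frame, by the Krylov–Bogoliubov argument. Choose any one for each $l$.

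The variable $v=C+r$ satisfies an equation without $l$:

$$
dv=\Big[\frac Dr-\frac{v-r}{g(v-r)^2}+4\cos\theta\Big]dt+\sqrt{2D}\,d\xi. \tag{B-1}
$$

By the comparison theorem for one-dimensional diffusions [14], the stationary law of $r$ lies stochastically between the two laws with densities proportional to

$$
r\exp\Big\{-\frac1D\Big[\frac l4(r^2-g_\pm^2)^2\mp4r\Big]\Big\}.
$$

Thus $\mathbb Er^4$ and $\mathbb Er^{-1}$ are bounded as $l\to\infty$. The probability that $r\notin[g_-/2,2g_+]$ is exponentially small in $l$. Itô's formula for $\sqrt{1+v^2}$ gives

$$\mathbb E|v|\le K(1+\mathbb Er^{-1}+\mathbb Er).$$

The stationary laws are therefore tight, with $r^2$ uniformly integrable.

Let $\chi(r)$ be a smooth non-negative cutoff, compactly supported in $(0,\infty)$ and equal to $1$ on $[g_-/2,2g_+]$. In the variables $(r,v,\theta)$, the only term of the generator containing $l$ is

$$l\,[g(v-r)^2-r^2]\,r\,\partial_r .$$

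Terms involving derivatives of $\chi$ have expectation tending to zero, by the exponential estimate.

Test stationarity with $\chi(r)f(v)[r-R(v)]^2$, where $f\ge0$ is smooth and compactly supported. This gives

$$
\mathbb E\Big[\chi f\,r\,\big(r-R(v)\big)\big(r^2-g(v-r)^2\big)\Big]=O(1/l).
$$

The function $r-g(v-r)$ increases strictly with $r$ and vanishes at $r=R(v)$. Every limit law is therefore concentrated on the curve $r=R(v)$.

Testing next with $\chi(r)f(v,\theta)$ shows that every limit law annihilates the generator of

$$
dv=\Big[\frac DR-\frac{v-R}{R^2}+4\cos\theta\Big]dt+\sqrt{2D}\,d\xi,\qquad
d\theta=-\frac4R\sin\theta\,dt+\frac{\sqrt{2D}}R\,d\zeta, \tag{B-2}
$$

where $R=R(v)$. By Echeverría's theorem the limit is stationary for (B-2), and by ellipticity it is unique. Hence $M$ and $P$ converge to their values for (B-2), with $r=R(v)$.

### 2. The amplitude distribution

The stationary marginal density $p(v)$ has zero probability flux, so

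$$
D\,\frac{p'}p=\frac DR-\frac{v-R}{R^2}+4\,\mathbb E[\cos\theta\mid v]. \tag{B-3}
$$

Take $D=1$. On $[v_0,v_1]$, the first two terms on the right equal $(2k-k^2)/v$. By (16), $3+2k-k^2=\varphi'/\varphi$. With a suitable overall factor in $p$, which we now leave unnormalized,

$$
v^3p(v)=\varphi(\ell)\,[1+O(v_1)]\qquad(v_0\le v\le v_1).
$$

For $v<v_0$ we have $R\asymp v_0$, and for $v>v_1$ we have $R\asymp v_1$. By (B-3), in each of these regions

$$p(v)\le Kp(v_i)\,e^{-cv^2/v_i^2},$$

where $v_i$ is the adjacent endpoint and $c,K>0$ do not depend on $s$. The two tails therefore contribute $O(\varphi(0))=O(\Lambda^{-3/2})$ to $\int(v^2+R^2)p\,dv$. It follows that

$$
\int R^2p\,dv=(1+o(1))\frac{\Lambda}{18},\qquad \int p\,dv\asymp\frac{\varphi(0)}{v_0^2}.
$$

Since $\Lambda\sim L$, this proves $P\asymp L^{5/2}s^2$.

We have $\varphi(0)=\varphi(\Lambda)$, and $\sigma=k-3=-(1+o(1))\varphi'/4\varphi$ uniformly. Multiplying (12) by $\varphi$ and integrating gives

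$$
36\int_0^\Lambda\frac{\sigma\varphi}{k^2}\,d\ell
=-\Big(\frac{11}{3}+o(1)\Big)\frac1{16}\int_0^\Lambda\frac{\varphi'^2}{\varphi}\,d\ell
=-\Big(\frac{11}{24}+o(1)\Big)\kappa^2\Lambda .
$$

The integral on the left equals $\int R(v-3R)p\,dv$ up to an error $O(\Lambda^{-3/2}+v_1\Lambda)=o(L^{-1})$. Therefore

$$
\frac{\mathbb E(Rv)}{P}=3-\frac{11\pi^2/48+o(1)}{L^2}. \tag{B-4}
$$

For $D=1/2$, equation (B-3) instead gives

$$\frac{p'}p=\frac{3k-2k^2}v+O(1)=\frac{-9+o(1)}v$$

on $[v_0,v_1]$, with the same type of tail bounds. Hence $P=O(s^2)$ in that case. For every $D$, we have $P\le\max R^2$. These are the estimates used in Corollary 1.

### 3. The response

Return to $D=1$. It remains to compare $M$ with $\mathbb E(Rv)$.

In (B-2), $v$ is determined by the initial state and $Y$. Thus (6) holds with $r=R(v)$ and $\nu=0$, and

$$
dv=\Big(-\frac v{r^2}+\frac2r+4\operatorname{Re}m_1\Big)dt+\sqrt2\,dI .
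$$

The difference $e=m_1-v$ satisfies

$$
de=\Big(-\frac e{r^2}-\frac{2m_2+4r\operatorname{Re}m_1}{r}\Big)dt+\sqrt2\,(m_2-2m_1\operatorname{Re}m_1)\,dI. \tag{B-5}
$$

Let $\langle\cdot\rangle$ denote the upper limit of time-averaged expectations. Suppose that

$$dX=\Big(-\frac{bX}{r^2}+\frac{f_1}r\Big)dt+f_2\,dI,$$

with $b\ge1$, $|f_1|,|f_2|\le U$ and $\mathbb E|X(0)|^n<\infty$. For even $n$, Itô's formula and Young's inequality bound the drift of $|X|^n$ by $-|X|^n/r^2+K_nr^{n-2}U^n$. Hence

$$
\big\langle|X|^n/r^2\big\rangle\le K_n\big\langle r^{n-2}U^n\big\rangle. \tag{B-6}
$$

Apply (B-6) to $m_1$ and $m_2$, with $n=8$ and constant $U$. This gives $\langle|m_j|^8/r^2\rangle\le K\langle r^6\rangle$ for $j=1,2$. By the Cauchy–Schwarz inequality,

$$\langle r^2|m_j|^4\rangle\le K\langle r^6\rangle .$$

Now apply (B-6) to (B-5), with $n=4$ and $U=K(|m_1|+|m_2|)$. Since $r\le v_1\le1$,

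$$
\big\langle|e|^4/r^2\big\rangle\le K\langle r^6\rangle\le Kv_1^4P .
$$

Hölder's inequality gives

$$
\langle r|e|\rangle\le\big\langle|e|^4/r^2\big\rangle^{1/4}P^{3/4}\le Kv_1P .
$$

Therefore $M\ge\mathbb E(Rv)-KL^{-3}P$. Together with (B-4), this proves (18) and completes the proof of Theorem 2. ∎
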